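\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title[Ulrich bundles on intersections of two quadrics]{The ranks of Ulrich bundles on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Eisenbud and Schreyer on the ranks of Ulrich bundles on a smooth intersection of two quadrics in $\PP^{2g+1}$.
For $g \ge 2$, every such variety carries stable Ulrich bundles of rank $r2^{g-2}$ whenever $r \ge 2$ and $rg$ is even, and no other ranks occur.

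This follows from a Brill--Noether theorem for Clifford modules on the associated hyperelliptic curve, which holds in all degrees and in all ranks $r \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}
In 2003, Eisenbud, Schreyer and Weyman asked whether every embedded projective variety carries an Ulrich sheaf, and how small its rank can be \cite{ESW}.
A vector bundle $\cE$ on a smooth variety $X \subseteq \PP^{N}$ is \emph{Ulrich} if $\cE(-j)$ has no cohomology for $1 \le j \le \dim X$.
Anghel has recently found smooth varieties without such bundles \cite{Anghel}.
Complete intersections always have them \cite{HUB}, but the set of ranks which occur is known in very few cases.

On a smooth quadric, the Ulrich bundles are the direct sums of spinor bundles \cite{BEH}.
The next case is a smooth intersection $X \subset \PP^{2g+1}$ of two quadrics.
Here Eisenbud and Schreyer showed that every Ulrich bundle has rank $r2^{g-2}$ with $r \ge 2$ and $rg$ even, and they constructed examples with $r = 2$.
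They conjectured that each of these ranks is attained by an indecomposable Ulrich bundle, on every smooth $X$ \cite{ES}.

In this paper we prove their conjecture.
Section \ref{sec:relation} describes the cases which were known before.

\subsection{Results}
Let $X \subset \PP^{2g+1}$ be a smooth complete intersection of two quadrics, with $g \ge 2$.
Let $\pi \colon C \to \PP^{1}$ be the double cover of the pencil of quadrics through $X$, branched at the $2g+2$ singular members.
The curve $C$ has genus $g$.

\begin{thm}
\label{thm:main}
The ranks of the non-zero Ulrich bundles on $X$ are exactly the numbers $r2^{g-2}$, where $r \ge 2$ is an integer such that $rg$ is even.

For each such $r$, the stable Ulrich bundles of rank $r2^{g-2}$ are in bijection with a dense open subset of the moduli space of stable bundles of rank $r$ and degree $r(g-2)/2$ on $C$.
\end{thm}

Stable bundles are indecomposable, so this proves the conjecture for $g \ge 2$.
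For $g = 1$ the variety $X$ is an elliptic curve, and Atiyah's classification gives indecomposable Ulrich bundles of every rank.

The link between $X$ and $C$ is a vector bundle $F$ of rank $2^{g}$ on $C$, characterised up to a twist by the property that $\pi_{*}\mathcal{E}nd(F)$ is the sheaf of even Clifford algebras of the pencil.
Ulrich bundles on $X$ correspond to bundles $G$ on $C$ such that $F \otimes G$ has no cohomology.
The existence statement in Theorem \ref{thm:main} comes from the case $\chi(F \otimes G) = 0$ of the following result.

\begin{thm}
\label{thm:BN}
Let $r \ge 2$ and $n \in \ZZ$.
If $G$ is a general vector bundle of rank $r$ and degree $n$ on $C$, then $H^{0}(C, F \otimes G) = 0$ or $H^{1}(C, F \otimes G) = 0$.
\end{thm}

Only $G$ is assumed to be general here, and $C$ may be any hyperelliptic curve.
The hypothesis $r \ge 2$ is needed.
There are $g-1$ consecutive degrees in which both groups are non-zero for every line bundle, see Lemma \ref{lem:lineBundles}.

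\subsection{Outline of the argument}
We obtain $G$ by deforming a direct sum $L_{1} \oplus \cdots \oplus L_{r}$ of line bundles.
The deformation is cyclic, meaning that to first order it is given by classes
\[
\xi_{i} \in H^{1}(L_{i}^{-1} \otimes L_{i+1}), \qquad i \in \ZZ/r.
\]
The cohomology of $F \otimes \bigoplus L_{i}$ is large, and it cancels as far as possible if the cup products
\[
\xi_{i} \colon H^{0}(F \otimes L_{i}) \to H^{1}(F \otimes L_{i+1})
\]
are all injective or all surjective.
This reduces the problem in every rank to a maximal rank statement for a single pair of line bundles.

Up to a choice of degree, line bundles on $C$ correspond to $(g-1)$-planes in $X$.
Given two disjoint planes, the cup product can be computed by multiplying in the Clifford algebra and putting the result in normal order.
We are thus left with showing that a certain bilinear form is non-degenerate.

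The difficulty is that the size of this form grows exponentially with $g$, and that we cannot degenerate $X$, since the claim concerns every smooth $X$.
We specialise the planes instead.
Every $X$ contains a pair of disjoint planes which are orthogonal to a common vector with respect to both quadrics.
For this pair the form can be made block triangular to leading order, and its blocks are Hankel matrices.
This is done in Section \ref{sec:form}.

\subsection{Relation to existing work}
\label{sec:relation}
The relation between $X$, its Clifford algebra and the curve $C$ is due to Reid, Buchweitz, Kapranov, Bondal--Orlov and Kuznetsov \cite{Reid,BEH,Kapranov,BO,Kuznetsov}.
Eisenbud and Schreyer \cite{ES} use it to prove the correspondence for Ulrich bundles (our Prop.~\ref{prop:correspondence}) and the restrictions on the rank in Theorem \ref{thm:main}.
We include short proofs of both, because we need them in a specific form, but they are not new.

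The bundles with $r = 2$ in \cite{ES} are built from Kn\"orrer's matrix factorisations.
Together with the correspondence, they account for all even $r$, and so for all odd $g$.
The case $g = 2$ was settled earlier, in all ranks, by Cho--Kim--Lee \cite{CKL}.
General results on theta divisors \cite{Faltings,Popa} produce the required $G$ once $r$ is large compared to $\rk F = 2^{g}$.
What remained of the conjecture was the case of even $g \ge 4$ and odd $r$ below this exponential bound, beginning with $r = 3$.
Our construction treats all $r$ in the same way and does not use these earlier existence results.
Recent work on the ranks of Ulrich bundles on other varieties, such as \cite{LRT,DRV}, gives obstructions rather than constructions.

Three ingredients of the proof are borrowed.
The modules attached to linear spaces in $X$ are the usual spinor modules, see \cite{BEH,Addington,ES}.
Bounding the cohomology of a deformation by a cup product is the standard tangent space argument of Brill--Noether theory.
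The form of Section \ref{sec:form} is the analogue for a Clifford algebra of Shapovalov's form on a Verma module \cite{Shapovalov}.

\subsection{Conventions}
The ground field $k$ is algebraically closed, of characteristic different from 2.
Stability means slope stability.
Modules are left modules unless stated otherwise, and the shift of a graded module is defined by $N(d)_{j} = N_{d+j}$.
The subscripts $s$, $t$ and $st$ denote localisation.

\section{Technical background}
Let $V$ be a vector space of dimension $2g+2$, let $S = \Sym V^{\vee}$, and let $q_{1}, q_{2} \in S$ be the quadrics defining $X$.

\subsection{Ulrich bundles}
By \cite[Sec.~2]{ESW}, sheafification gives an equivalence between Ulrich bundles on $X$ and graded $S/(q_{1},q_{2})$-modules with a resolution
\begin{equation}
\label{eqn:resolution}
0 \to P_{2} \to P_{1} \to P_{0}, \qquad P_{i} = S(-i)^{\oplus m_{i}}.
\end{equation}
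Since $X$ has codimension 2 and degree 4, the Hilbert series gives $(m_{0},m_{1},m_{2}) = (4\rho, 8\rho, 4\rho)$, where $\rho$ is the rank of the bundle.

All Ulrich bundles on $X$ have the same slope.
We also need the following facts.
\begin{lemma}[{\cite[Thm.~2.9]{CH}}]
\label{lem:CH}
An Ulrich bundle is semistable.
If it is not stable, then it contains a non-zero Ulrich bundle of smaller rank.
\end{lemma}

\subsection{Clifford modules}
Let $T = k[s,t]$ and $q = sq_{1} + tq_{2}$, and let $b(v,v') = q(v+v') - q(v) - q(v')$.
The Clifford algebra $\Cl$ is generated over $T$ by $V$, subject to
\[
v^{2} = q(v), \qquad vv' + v'v = b(v,v').
\]
We grade it by putting $V$ in degree 1 and $s,t$ in degree 2.
For any ordered basis of $V$, the increasing products of basis vectors form a $T$-basis of $\Cl$, and $\Cl/(s,t)$ is the exterior algebra of $V$.

By a \emph{Clifford module} we mean a graded $\Cl$-module which is free of finite rank over $T$.
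Such a module $N$ defines vector bundles $\cN_{j}$ on $\PP^{1} = \operatorname{Proj} T$, whose sections on the two standard charts are $(N_{s})_{j}$ and $(N_{t})_{j}$.
We have $\cN_{j+2} = \cN_{j}(1)$, and
\begin{equation}
\label{eqn:Cech}
H^{0}(\cN_{j}) = N_{j}, \qquad H^{1}(\cN_{j}) = (N_{st})_{j}/(N_{s} + N_{t})_{j}.
\end{equation}
A vector $v$ with $q(v) \neq 0$ gives injections $\cN_{j} \to \cN_{j+1}$, so all the $\cN_{j}$ have rank $\frac{1}{2}\rk_{T}N$.
For $N = \Cl$, the bundle $\cN_{0}$ is the sheaf $\cB$ of even Clifford algebras.

\begin{prop}[{\cite[Sec.~3]{Kuznetsov}, \cite{ES}}]
\label{prop:Morita}
The functor $N \mapsto \cN_{0}$ is an equivalence from Clifford modules to coherent $\cB$-modules which are locally free on $\PP^{1}$.
The algebra $\cB$ is the push-forward of an Azumaya algebra of rank $4^{g}$ on $C$.
\end{prop}

By Tsen's theorem, the Azumaya algebra is $\mathcal{E}nd(F)$ for some bundle $F$ of rank $2^{g}$.
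Clifford modules $N$ are therefore equivalent to vector bundles $G$ on $C$, by the rule
\[
\cN_{0} = \pi_{*}(F \otimes G).
\]
Under this equivalence, $\rk_{T}N = 2^{g+2}\rk G$.

\subsection{From Clifford modules to Ulrich bundles}
\begin{prop}[\cite{ES}]
\label{prop:correspondence}
The category of bundles $G$ on $C$ with $H^{*}(F \otimes G) = 0$ is equivalent to the category of Ulrich bundles on $X$.
The equivalence multiplies ranks by $2^{g-2}$.
\end{prop}
\begin{proof}
Let $N$ be a Clifford module with $H^{*}(\cN_{0}) = 0$, so that $\cN_{0}$ is a sum of copies of $\cO(-1)$.
The injections $\cN_{-1} \to \cN_{0} \to \cN_{1}$ have torsion cokernels, and so $H^{0}(\cN_{1}(-1)) = H^{1}(\cN_{1}) = 0$.
Thus $\cN_{1}$ is a sum of copies of $\cO$ and $\cO(-1)$.
It follows that $\bar N = N/(s,t)N$ lies in degrees $1,2,3$.

Let $P_{i} = S(-i) \otimes \bar N_{3-i}$, and choose a graded splitting $N = T \otimes \bar N$.
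The action of $V$ on $N$ is a matrix $\delta$ of linear forms on $V$, with coefficients in $T$, such that $\delta^{2} = q$.
For degree reasons we have
\[
\delta = \partial + sh_{1} + th_{2},
\]
where $\partial$ takes $P_{i}$ to $P_{i-1}$ and the $h_{j}$ take $P_{i}$ to $P_{i+1}$.
Hence $\partial^{2} = 0$ and $\partial h_{j} + h_{j}\partial = q_{j}$.
The complex $(P_{\bullet},\partial)$ has length 2, and its homology is killed by an ideal of depth 2.
By the acyclicity lemma it is a resolution of the form \eqref{eqn:resolution}.
This defines the functor, and the Ulrich bundle has rank $\frac{1}{16}\rk_{T}N = 2^{g-2}\rk G$.

Conversely, given a resolution \eqref{eqn:resolution}, choose graded homotopies $h_{j}$ for the $q_{j}$, and let $h = sh_{1} + th_{2}$.
The map $h^{2}$ commutes with $\partial$, and its only component takes $P_{0}$ to $P_{2}$.
Since $\partial$ is injective on $P_{2}$, we get $h^{2} = 0$.
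So $(\partial + h)^{2} = q$, and the functor is essentially surjective.

A map of Ulrich modules lifts uniquely to a map of resolutions $\phi \colon P_{\bullet} \to P'_{\bullet}$, and $\phi$ has constant entries.
The maps $h'_{j}\phi - \phi h_{j}$ anticommute with $\partial$.
By exactness of $P'_{\bullet}$, they equal $\partial\sigma_{j} - \sigma_{j}\partial$ for constant matrices $\sigma_{j}$ from $P_{0}$ to $P'_{2}$.
Then $\phi - s\sigma_{1} - t\sigma_{2}$ is a map of Clifford modules lifting $\phi$, so the functor is full.
It is faithful because $N_{2} = \bar N_{2}$ generates the even part of $N$.
\end{proof}

\section{Proofs}
Call a subspace $A \subset V$ \emph{isotropic} if both $q_{1}$ and $q_{2}$ vanish on it.
The isotropic subspaces of dimension $g$ are the $(g-1)$-planes in $X$.

\subsection{A special pair of planes}
\begin{lemma}
\label{lem:basis}
There is a basis $e_{1}, \ldots, e_{g}, e'_{1}, \ldots, e'_{g}, u, w$ of $V$ with the following properties.
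\begin{enumerate}
\item The spaces $A = \langle e_{1}, \ldots, e_{g} \rangle$ and $A' = \langle e'_{1}, \ldots, e'_{g} \rangle$ are isotropic.
\item We have $b(e_{i},e'_{j}) = \delta_{ij}\tau_{i}$, where the $\tau_{i} \in T$ are non-zero.
\item We have $b(w,A) = b(w,A') = 0$.
\item We have $q(w) = t$ and $b(u,w) = s$.
\end{enumerate}
Here we assume, as we may, that $q_{1}$ is non-degenerate.
\end{lemma}
\begin{proof}
Since $X$ is smooth, the two quadrics can be diagonalised simultaneously, with distinct eigenvalues $a_{1}, \ldots, a_{2g+2}$ \cite[Prop.~2.1]{Reid}.
Let $f(z) = \prod_{i}(z - a_{i})$.
After rescaling the coordinates, we have
\[
q(x) = \sum_{i=1}^{2g+2} \frac{s + a_{i}t}{f'(a_{i})}\,x_{i}^{2}.
\]
We view a polynomial $p(z)$ as the vector $(p(a_{i}))_{i} \in V$.
If $\deg p \le 2g+1$, then Lagrange interpolation gives
\begin{equation}
\label{eqn:Lagrange}
\sum_{i} \frac{p(a_{i})}{f'(a_{i})} = \text{the coefficient of } z^{2g+1} \text{ in } p.
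\end{equation}

Let $A$ be the space of polynomials of degree at most $g-1$, which is isotropic by \eqref{eqn:Lagrange}.
Let $e_{1}, \ldots, e_{g}$ be its basis with $e_{i}(a_{j}) = \delta_{ij}$ for $j \le g$.
Let $\sigma$ be the isometry of $V$ which changes the signs of the first $g$ coordinates, and put $e'_{i} = \sigma e_{i}$.
Since $e_{j} - e'_{j}$ is twice the $j$-th coordinate vector, we get
\[
b(e_{i},e'_{j}) = -4\delta_{ij}\,\frac{s + a_{i}t}{f'(a_{i})}.
\]
This proves (1) and (2).

Let $w = \prod_{i \le g}(z - a_{i})$.
By \eqref{eqn:Lagrange} we have $b(w,A) = 0$ and $q(w) = t$.
As $\sigma w = w$, we also have $b(w,A') = 0$.
Next, $b(zw,w) = 2s + ct$ for some $c \in k$, and so $u = (\frac{1}{2}z - \frac{c}{4})w$ satisfies $b(u,w) = s$.

It remains to see that these vectors form a basis.
Both $u$ and $w$ are fixed by $\sigma$, and by \eqref{eqn:Lagrange} they are orthogonal to $A$ with respect to $q_{1}$.
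The Gram matrix of $q_{1}$ on our $2g+2$ vectors is therefore the sum of a block for the $e_{i}, e'_{i}$ and a block for $u, w$.
These blocks are invertible by the formulas above.
\end{proof}

\subsection{The line bundles}
For an isotropic subspace $\Lambda \subset V$ of dimension $g$, let $M_{\Lambda} = \Cl/\Cl \cdot \Lambda$.
Ordering a basis of $V$ so that $\Lambda$ comes last shows that $M_{\Lambda} \cong T \otimes \bigwedge(V/\Lambda)$ as a graded $T$-module.
So $M_{\Lambda}$ is a Clifford module of rank $2^{g+2}$, and each $M_{\Lambda}(d)$ corresponds to a line bundle on $C$.
The dimension $m(d)$ of $(M_{\Lambda})_{d}$ is given by
\[
\sum_{d} m(d)z^{d} = \frac{(1+z)^{g+2}}{(1-z^{2})^{2}} = \frac{(1+z)^{g}}{(1-z)^{2}}.
\]
The function $m$ is non-decreasing, and $m(d) > 0$ exactly when $d \ge 0$.

The bundle on $\PP^{1}$ defined by $M_{\Lambda}$ in degree $d$ is
\[
\bigoplus_{a \equiv d \bmod 2} \cO\Bigl(\frac{d-a}{2}\Bigr)^{\oplus\binom{g+2}{a}},
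\]
and so it has
\begin{equation}
\label{eqn:numbers}
h^{0} = m(d), \qquad h^{1} = m(g-2-d), \qquad \chi = 2^{g}\Bigl(d - \frac{g-2}{2}\Bigr).
\end{equation}
We now fix $F$, twisting it by a line bundle so that $M_{A}$ corresponds to a line bundle of degree 0.
Riemann--Roch then gives
\begin{equation}
\label{eqn:RR}
\chi(F \otimes G) = 2^{g}\Bigl(\deg G - \frac{g-2}{2}\rk G\Bigr)
\end{equation}
for all $G$.
In particular, $M_{\Lambda}(d)$ corresponds to a line bundle of degree $d$, for every $\Lambda$.

\begin{lemma}
\label{lem:lineBundles}
Every line bundle $L$ of degree $d$ on $C$ satisfies
\[
h^{0}(F \otimes L) = m(d), \qquad h^{1}(F \otimes L) = m(g-2-d).
\]
\end{lemma}
\begin{proof}
By \eqref{eqn:numbers}, it is enough to show that $L$ corresponds to some $M_{\Lambda}(d)$.
Let $Z \subset \operatorname{Gr}(g,V)$ be the reduced locus of isotropic subspaces.
It is non-empty by Lemma \ref{lem:basis}, and it is locally cut out by $g(g+1)$ equations in a variety of dimension $g(g+2)$.
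Hence $\dim Z \ge g$.

The modules $M_{\Lambda}(d)$ form a flat family over $Z$, and so define a morphism $Z \to \Pic^{d}C$.
This morphism is injective, because $\Lambda$ is the annihilator in $V$ of the lowest graded piece of $M_{\Lambda}$.
As $Z$ is projective and $\Pic^{d}C$ is irreducible of dimension $g$, the morphism is surjective.
\end{proof}

\subsection{The bilinear form}
\label{sec:form}
We use the basis of Lemma \ref{lem:basis}.
For $I \subseteq \{1, \ldots, g\}$, write $e_{I}$, $e'_{I}$ and $\tau_{I}$ for the products over $i \in I$, taken in increasing order.
In $\Cl$, the element $w$ anticommutes with all the $e_{i}$ and $e'_{i}$, and
\[
w^{2} = t, \qquad uw + wu = s.
\]
Thus $B = T \oplus Tw$ is a commutative polynomial ring $k[s,w]$, with $\deg s = 2$ and $\deg w = 1$.
Let
\[
H = T\langle 1, w, u, uw \rangle = B \oplus uB = B \oplus Bu,
\]
where the brackets denote the $T$-linear span.
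For $y \in B_{j}$, we have $yu \equiv (-1)^{j}uy$ modulo $B$.

We have $\Cl = \bigoplus_{I,J} e'_{I}He_{J}$.
As $A$ and $A'$ are isotropic, $A' \cdot \Cl$ is the sum of the terms with $I \neq \emptyset$, and $\Cl \cdot A$ is the sum of the terms with $J \neq \emptyset$.
Let
\[
\Pi \colon \Cl \to H
\]
be the projection with kernel $A' \cdot \Cl + \Cl \cdot A$.
Consider the left and right modules
\[
M = \Cl/\Cl \cdot A = \bigoplus_{I} e'_{I}H, \qquad M^{\dagger} = \Cl/A' \cdot \Cl = \bigoplus_{J} He_{J}.
\]
Both have dimension $m(d)$ in degree $d$.
A linear functional $\lambda$ on $H_{d+d'}$ defines a bilinear form
\[
\beta_{\lambda} \colon M^{\dagger}_{d'} \times M_{d} \to k, \qquad \beta_{\lambda}(x',x) = \lambda(\Pi(x'x)).
\]

\begin{prop}
\label{prop:form}
For all integers $d$ and $d'$, there is a functional $\lambda$ such that $\beta_{\lambda}$ has rank $\min(m(d),m(d'))$.
\end{prop}

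The form involves the quantities $b(u,e_{i})$, $b(u,e'_{i})$ and $q(u)$, about which Lemma \ref{lem:basis} says nothing.
The next lemma singles out the part of $\Pi$ which does not depend on them.

\begin{lemma}
\label{lem:normalOrder}
Let $y, y' \in B$ be homogeneous.
Then
\begin{align}
\Pi(y'e_{J} \cdot e'_{I}y) &= \pm\delta_{IJ}\,\tau_{I}yy', \label{eqn:00}\\
\Pi(y'e_{J} \cdot e'_{I}uy) &\equiv \pm\delta_{IJ}\,u\tau_{I}yy' \pmod{B}, \label{eqn:01}\\
\Pi(y'ue_{J} \cdot e'_{I}y) &\equiv \pm\delta_{IJ}\,u\tau_{I}yy' \pmod{B}. \label{eqn:10}
\end{align}
The signs depend only on $I$ and on the degree of $y'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basis}(2), we have
\[
e_{J}e'_{I} = \sum_{K \subseteq I \cap J} \pm\tau_{K}\,e'_{I \setminus K}\,e_{J \setminus K}.
\]
The term with $K = I = J$, when it is present, gives the right hand sides.
We must show that the other terms do not contribute.
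Homogeneous elements of $B$ commute with the $e_{i}$ and $e'_{i}$ up to sign.
In \eqref{eqn:00}, all other terms therefore lie in $A' \cdot \Cl + \Cl \cdot A$.

In \eqref{eqn:01}, the terms with $K \neq I$ lie in $A' \cdot \Cl$.
The remaining ones are $T$-multiples of $y'e_{J'}uy$ with $J' \neq \emptyset$.
We have
\[
e_{J'}u = \pm ue_{J'} + \sum_{j \in J'} \pm b(e_{j},u)\,e_{J' \setminus \{j\}}.
\]
The first summand contributes an element of $\Cl \cdot A$.
Each of the others contributes an element of $\Cl \cdot A$ if $|J'| > 1$, and an element of $B$ if $|J'| = 1$.
The proof of \eqref{eqn:10} is the same, with left and right exchanged.
\end{proof}

\begin{lemma}
\label{lem:Hankel}
Let $d \ge 0$, and let $\lambda_{1}$ be a general functional on $B_{2d-1}$.
Then for every $I$ with $j = d - |I| \ge 0$, the pairing
\[
B_{j} \times B_{j-1} \to k, \qquad (y,y') \mapsto \lambda_{1}(\tau_{I}yy')
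\]
has zero kernel in $B_{j-1}$, and its kernel $K_{I} \subseteq B_{j}$ has dimension at most 1.
\end{lemma}
\begin{proof}
The space $B_{j}$ has the basis $s^{i}w^{j-2i}$ with $0 \le i \le j/2$.
So $\dim B_{j} - \dim B_{j-1} \le 1$, and the second claim follows from the first.

The first claim is an open condition on $\lambda_{1}$, so we may treat one $I$ at a time, and we may assume $j \ge 1$.
Multiplication by $\tau_{I}$ embeds $B_{2j-1}$ in $B_{2d-1}$, and so $\lambda_{1}(\tau_{I} \cdot -)$ can be any functional on $B_{2j-1}$.
Take it to be the coefficient of $s^{c}w^{2j-1-2c}$, where $c = \lfloor (j-1)/2 \rfloor$.
For $0 \le i \le c$, the basis element of $B_{j}$ containing $s^{c-i}$ then pairs non-trivially with exactly one basis element of $B_{j-1}$, namely the one containing $s^{i}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:form}]
We may assume $d, d' \ge 0$, and we begin with the case $d = d'$.
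Write $M_{d} = U_{0} \oplus U_{1}$ and $M^{\dagger}_{d} = U_{0}^{\dagger} \oplus U_{1}^{\dagger}$, where
\begin{align*}
U_{0} &= \bigoplus_{I} e'_{I}B_{d-|I|}, & U_{1} &= \bigoplus_{I} e'_{I}uB_{d-|I|-1},\\
U_{0}^{\dagger} &= \bigoplus_{I} B_{d-|I|}e_{I}, & U_{1}^{\dagger} &= \bigoplus_{I} B_{d-|I|-1}ue_{I}.
\end{align*}

Choose $\lambda_{1}$ as in Lemma \ref{lem:Hankel}.
Let $\beta_{1}$ be the form defined by the functional $y_{0} + uy_{1} \mapsto \lambda_{1}(y_{1})$ on $H_{2d} = B_{2d} \oplus uB_{2d-1}$.
By \eqref{eqn:00}, it vanishes on $U_{0}^{\dagger} \times U_{0}$.
By \eqref{eqn:01} and \eqref{eqn:10}, its restrictions to $U_{0}^{\dagger} \times U_{1}$ and to $U_{1}^{\dagger} \times U_{0}$ are, up to signs, direct sums over $I$ of the pairings in Lemma \ref{lem:Hankel}.

Suppose that $x_{0} + x_{1} \in U_{0} \oplus U_{1}$ lies in the kernel of $\beta_{1}$.
Pairing with $U_{0}^{\dagger}$ gives $x_{1} = 0$, and pairing with $U_{1}^{\dagger}$ then gives $x_{0} \in \bigoplus_{I} e'_{I}K_{I}$.
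The same argument applies on the other side, and so the two kernels of $\beta_{1}$ are
\[
W = \bigoplus_{I} e'_{I}K_{I} \subseteq U_{0}, \qquad W^{\dagger} = \bigoplus_{I} K_{I}e_{I} \subseteq U_{0}^{\dagger}.
\]

For each $I$ with $K_{I} \neq 0$, choose a generator $y_{I}$ of $K_{I}$.
As $B$ is a domain, the elements $\tau_{I}y_{I}^{2} \in B_{2d}$ are non-zero, and we may choose a functional $\lambda_{0}$ on $B_{2d}$ which vanishes on none of them.
Let $\beta_{0}$ be the form defined by $y_{0} + uy_{1} \mapsto \lambda_{0}(y_{0})$.
By \eqref{eqn:00}, its restriction to $W^{\dagger} \times W$ is diagonal, with the non-zero entries $\pm\lambda_{0}(\tau_{I}y_{I}^{2})$.

In bases adapted to $W$ and $W^{\dagger}$, the coefficient of $\eps^{\dim W}$ in $\det(\beta_{1} + \eps\beta_{0})$ is the determinant of $\beta_{0}$ on $W^{\dagger} \times W$ times the determinant of $\beta_{1}$ on $M^{\dagger}_{d}/W^{\dagger} \times M_{d}/W$.
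Both factors are non-zero.
Hence $\beta_{1} + \eps\beta_{0}$ is non-degenerate for general $\eps \in k$, which settles the case $d = d'$.

Now let $d > d'$.
Right multiplication by $w$ preserves $H$, $\Cl \cdot A$ and $A' \cdot \Cl$.
It therefore acts on $M$ and commutes with $\Pi$, and it is injective on $H$ because $w^{2} = t$.
Take a functional $\lambda'$ on $H_{2d'}$ with $\beta_{\lambda'}$ non-degenerate, and choose $\lambda$ on $H_{d+d'}$ such that $\lambda(\eta w^{d-d'}) = \lambda'(\eta)$ for all $\eta \in H_{2d'}$.
Then
\[
\beta_{\lambda}(x', xw^{d-d'}) = \beta_{\lambda'}(x',x) \qquad \text{for } x' \in M^{\dagger}_{d'},\ x \in M_{d'},
\]
so $\beta_{\lambda}$ has rank $m(d')$.
For $d < d'$ we argue in the same way with left multiplication by $w$.
\end{proof}

\subsection{Extensions of line bundles}
We now translate Prop.~\ref{prop:form} into a statement about cup products on $C$.

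\begin{prop}
\label{prop:maxRank}
Let $d, d' \in \ZZ$.
For a general pair $(L,L') \in \Pic^{d}C \times \Pic^{g-2-d'}C$, there is a class $\xi \in H^{1}(L^{-1} \otimes L')$ such that the cup product
\[
\xi \colon H^{0}(F \otimes L) \to H^{1}(F \otimes L')
\]
is injective if $d \le d'$, and surjective if $d \ge d'$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:lineBundles}, the two spaces have dimensions $m(d)$ and $m(d')$ for all $L$ and $L'$.
So the claim is that $\xi$ has maximal rank, and the two spaces are the fibres of vector bundles on $\Pic^{d}C \times \Pic^{g-2-d'}C$.
Since $H^{1}$ commutes with base change in a family of curves, a class $\xi$ at one point of this variety extends to a neighbourhood of that point.
It is therefore enough to find a single pair $(L,L')$ with a class of maximal rank.

Let $M = M_{A}$ as before, and let $M' = M_{A'}$.
We take $L$ and $L'$ to be the line bundles corresponding to $M(d)$ and $M'(g-2-d')$.

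The module $M'$ has the $T$-basis $e_{I}u^{i}w^{j}$, with $i,j \in \{0,1\}$.
Let $\omega = e_{1} \cdots e_{g}$, and let $\theta \colon M' \to T$ take the coefficient of the longest basis element $\omega uw$.
A vector of $A'$ sends each basis element to a $T$-linear combination of shorter ones, so $\theta(A' \cdot M') = 0$.
We also have $A\omega = 0$.
Together these give
\begin{equation}
\label{eqn:theta}
\theta(x\omega\zeta) = \theta(\Pi(x)\omega\zeta) \qquad \text{for } x \in \Cl,\ \zeta \in H_{st},
\end{equation}
where we have extended $\theta$ to $M'_{st}$.

The pairing $H \times H \to T$ given by $(\eta,\zeta) \mapsto \theta(\eta\omega\zeta)$ is homogeneous of degree $-2$.
Modulo $(s,t)$ it is, up to signs, the wedge pairing on $\bigwedge\langle u,w \rangle$.
Hence it is perfect, and we may choose dual homogeneous $T$-bases $\eta_{a}$ and $\eta_{a}^{*}$ of $H$.
Take $\lambda$ as in Prop.~\ref{prop:form}, and let
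\[
\zeta = \sum \lambda(s^{i}t^{j}\eta_{a})\,s^{-i-1}t^{-j-1}\eta_{a}^{*} \in H_{st},
\]
where the sum is over all $a$ and all $i,j \ge 0$ such that $s^{i}t^{j}\eta_{a}$ has degree $d+d'$.
Then $\zeta$ has degree $-d-d'-2$.
Writing $\Res \colon T_{st} \to k$ for the coefficient of $s^{-1}t^{-1}$, we have
\begin{equation}
\label{eqn:zeta}
\Res\theta(\eta\omega\zeta) = \lambda(\eta) \qquad \text{for } \eta \in H_{d+d'}.
\end{equation}

Since $A\omega = 0$, the formula $\varphi(x) = x\omega\zeta$ defines a $\Cl$-linear map
\[
\varphi \colon M(d)_{st} \to M'(g-2-d')_{st},
\]
and this map has degree 0.
It induces a $\cB$-linear map $\pi_{*}(F \otimes L) \to \pi_{*}(F \otimes L')$ over the locus $st \neq 0$.
By Morita equivalence, the latter comes from a section of $L^{-1} \otimes L'$ over the preimage of that locus.
This section is a \v{C}ech cocycle for the cover of $C$ by $\{s \neq 0\}$ and $\{t \neq 0\}$, and we let $\xi$ be its class.
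Under the identifications \eqref{eqn:Cech}, cup product with $\xi$ is the map
\[
M_{d} \to (M'_{st})_{g-2-d'}/(M'_{s} + M'_{t})_{g-2-d'}
\]
induced by $\varphi$.

For $x' \in \Cl_{d'}$, the functional $\Res\theta(x' \cdot -)$ vanishes on $M'_{s} + M'_{t}$, and so is defined on the target of this map.
By \eqref{eqn:theta} and \eqref{eqn:zeta}, for $x \in M_{d}$ we have
\[
\Res\theta(x'\varphi(x)) = \lambda(\Pi(x'x)) = \beta_{\lambda}(x',x).
\]
Hence the rank of the cup product is at least that of $\beta_{\lambda}$, which is $\min(m(d),m(d'))$.
\end{proof}

\subsection{The cyclic deformation}
\begin{proof}[Proof of Theorem \ref{thm:BN}]
The stack of bundles of rank $r$ and degree $n$ on $C$ is irreducible, so by semicontinuity it is enough to find one bundle with the required property.

We first choose integers $d_{i}$, for $i \in \ZZ/r$, with sum $n$, such that the numbers $d_{i} + d_{i+1}$ are either all $\le g-2$ or all $\ge g-2$.
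Let $d_{-} = \lfloor (g-2)/2 \rfloor$ and $d_{+} = \lceil (g-2)/2 \rceil$.
The alternating sequence $(d_{-}, d_{+}, d_{-}, \ldots)$ of length $r$ satisfies the first condition, and has sum $\lfloor r(g-2)/2 \rfloor$.
The sequence $(d_{+}, d_{-}, d_{+}, \ldots)$ satisfies the second, and has sum $\lceil r(g-2)/2 \rceil$.
We reach any $n$ by lowering a term of the first sequence or raising a term of the second.

Let $(L_{i})$ be a general point of $\prod_{i} \Pic^{d_{i}}C$.
As $r \ge 2$, each pair $(L_{i},L_{i+1})$ is general.
By Prop.~\ref{prop:maxRank}, there are classes $\xi_{i} \in H^{1}(L_{i}^{-1} \otimes L_{i+1})$ whose cup products are either all injective or all surjective.
Let $G_{0} = \bigoplus L_{i}$.
The cup products have distinct summands as targets, so their sum
\[
\Xi \colon H^{0}(F \otimes G_{0}) \to H^{1}(F \otimes G_{0})
\]
is injective or surjective.
In other words, $\dim\ker\Xi = \max(\chi,0)$, where $\chi = \chi(F \otimes G_{0})$.

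Cover $C$ by two affine open sets $C'$ and $C''$.
Represent $\xi_{i}$ by a map $L_{i} \to L_{i+1}$ on $C' \cap C''$, viewed as an endomorphism of $G_{0}$ with square zero.
Then
\[
\gamma_{\eps} = (1 + \eps\xi_{1}) \cdots (1 + \eps\xi_{r})
\]
is an automorphism of $G_{0}$ over $(C' \cap C'') \times \mathbb{A}^{1}$.
Gluing by $\gamma_{\eps}$ gives a family of bundles $G_{\eps}$ of rank $r$ and degree $n$, parametrised by $\eps \in \mathbb{A}^{1}$.

The global sections of $F \otimes G_{\eps}$ on $C \times \mathbb{A}^{1}$ form a free $k[\eps]$-module $\Gamma$, whose rank is $h^{0}(F \otimes G_{\eps})$ for general $\eps$.
An element of $\Gamma$ is a pair $x' = \sum \eps^{j}x'_{j}$ and $x'' = \sum \eps^{j}x''_{j}$, where the $x'_{j}$ and $x''_{j}$ are sections of $F \otimes G_{0}$ on $C'$ and $C''$, such that $\gamma_{\eps}x' = x''$.
The terms of order 0 and 1 in this equation are
\[
x'_{0} = x''_{0}, \qquad \sum_{i} \xi_{i}x'_{0} = x''_{1} - x'_{1}.
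\]
Thus $x'_{0}$ is a global section which lies in $\ker\Xi$, and it vanishes only if $(x',x'') \in \eps\Gamma$.
So $\Gamma/\eps\Gamma$ embeds in $\ker\Xi$, and $h^{0}(F \otimes G_{\eps}) \le \max(\chi,0)$ for general $\eps$.
This means that $H^{0}(F \otimes G_{\eps}) = 0$ if $\chi \le 0$, and that $H^{1}(F \otimes G_{\eps}) = 0$ if $\chi \ge 0$.
\end{proof}

\subsection{Ranks and stability}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Prop.~\ref{prop:correspondence}, a non-zero Ulrich bundle $\cE$ corresponds to a bundle $G$ with $H^{*}(F \otimes G) = 0$, and $\rk\cE = r2^{g-2}$ with $r = \rk G$.
By \eqref{eqn:RR} we have $\deg G = r(g-2)/2$, so $rg$ is even.
If $r = 1$, then $\deg G \ge 0$, and Lemma \ref{lem:lineBundles} gives $H^{0}(F \otimes G) \neq 0$.
Hence $r \ge 2$.

Conversely, let $r \ge 2$ with $rg$ even.
Since $g \ge 2$, the moduli space of stable bundles of rank $r$ and degree $r(g-2)/2$ on $C$ is non-empty and irreducible.
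These bundles have $\chi(F \otimes G) = 0$.
By Theorem \ref{thm:BN}, those with $H^{*}(F \otimes G) = 0$ form a dense open subset.

It remains to show that $\cE$ is stable if and only if $G$ is.
Note first that any non-zero $G$ with $H^{*}(F \otimes G) = 0$ is semistable of slope $(g-2)/2$.
Indeed, a subbundle $G'$ of larger slope would have $H^{0}(F \otimes G') \neq 0$, by \eqref{eqn:RR}.
We also use that a stable bundle receives no non-zero map from a semistable bundle of the same slope and smaller rank.

If $\cE$ is not stable, then by Lemma \ref{lem:CH} it contains a non-zero Ulrich bundle of smaller rank.
This corresponds to a non-zero map $G' \to G$, with $G'$ semistable of the same slope and smaller rank, so $G$ is not stable.

If $G$ is not stable, then it has a non-zero subbundle $G'$ of the same slope and smaller rank.
We have $H^{0}(F \otimes G') = 0$ and $\chi(F \otimes G') = 0$, so $G'$ corresponds to an Ulrich bundle of smaller rank with a non-zero map to $\cE$.
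Hence $\cE$ is not stable.
\end{proof}

\end{document}
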